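\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The hamburger theorem for any number of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measures on $\R^d$ are balanced in a set if none of them contributes more than $1/d$ of the total measure of that set. The hamburger theorem of Kano and Kyn\v{c}l cuts $d+1$ balanced measures by a hyperplane into two balanced parts. We extend it to arbitrarily many measures. The smallest number of balanced convex pieces that can be guaranteed is $(1/2+o(1))d$, and it equals $d/2+1$ whenever this number is a prime. One plane suffices in $\R^3$, which settles the case left open by Kano and Kyn\v{c}l. The general bound remains valid if balance is defined by any matroid of rank $d$, and matroids are the only $d$-uniform set systems that admit such a theorem. We also prove a sharp version with almost equal pieces. It implies that the conjectures of Kano and Suzuki and of Holmsen, Kyn\v{c}l and Valculescu hold asymptotically, even with a matroid in place of the coloring.
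\end{abstract}

\section{Introduction}

Equally many red and blue points in general position in the plane can always be matched by disjoint segments with one endpoint of each color. Akiyama and Alon~\cite{AA} extended this fact to $\R^d$: if there are $d$ colors with $n$ points each, then the points span $n$ disjoint rainbow $(d-1)$-simplices. In the plane the number of colors may be arbitrary, provided that no color occurs on more than half of the points~\cite{ACF,KSU}. Kano and Suzuki conjectured a common generalization~\cite[Conjecture~3]{KK}, which is the case $k=d$ of the following statement.

We write $[m]=\{1,\dots,m\}$. A set in $\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent.

\begin{conjecture}[Holmsen, Kyn\v{c}l and Valculescu~\cite{HKV}]\label{conj}
Let $k\ge d\ge2$, and let $X$ be a colored set of $kn$ points in general position in $\R^d$. If $X$ can be partitioned into $n$ sets of size $k$, each containing at least $d$ colors, then the sets can be chosen with pairwise disjoint convex hulls.
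\end{conjecture}

The conjecture was proved for $d=2$ in~\cite{HKV}, for $k=d$ and $d+1$ colors by Kano and Kyn\v{c}l~\cite{KK}, and for $d$ colors by Blagojevi\'c, Rote, Steinmeyer and Ziegler~\cite{BRSZ}. The proofs in higher dimensions rest on theorems that cut $d$ or $d+1$ measures into convex pieces in which the colors stay balanced. Our main purpose is to prove such a theorem for any number of measures, with an asymptotically optimal number of pieces; see Subsection~\ref{sub}.

Our method also gives an asymptotic form of Conjecture~\ref{conj}, in which the coloring may be replaced by any matroid. A set is \emph{spanning} if it contains a basis.

\begin{theorem}\label{thm_points}
Let $k\ge d\ge2$, let $X$ be a set of $kn$ points in general position in $\R^d$, and let $M$ be a loopless matroid of rank $d$ on $X$. Suppose that $X$ can be partitioned into $n$ spanning sets of size $k$. Then for every prime $p\le n$ there are at least $p-d+1$ spanning sets of size $k$ with pairwise disjoint convex hulls.
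\end{theorem}

For large $n$ there is a prime in $[n-n^{0.525},n]$~\cite{BHP}, so we obtain at least $n-n^{0.525}-d$ sets. The setting of Conjecture~\ref{conj} corresponds to the matroid in which the rank of a set is the minimum of $d$ and the number of its colors. One may also label the points by nonzero vectors of a $d$-dimensional space and ask for disjoint simplices labeled by bases.

\subsection{Simultaneous partitions of measures}\label{sub}

Unless stated otherwise, measures are absolutely continuous finite Borel measures on $\R^d$. Given $\mu_1,\dots,\mu_r$, not all zero, we write $\mu=\sum_i\mu_i$ and $\vmu(C)=(\mu_1(C),\dots,\mu_r(C))$. The measures are \emph{balanced} in $C$ if $\mu_i(C)\le\mu(C)/d$ for all $i$.

\begin{theorem}[The hamburger theorem~\cite{KK}]\label{thm_KK}
If $d+1$ measures are balanced in $\R^d$, then there is a hyperplane such that each of its two halfspaces has at least $1/(d+1)$ of the total measure and the measures are balanced in both.
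\end{theorem}

Kano and Kyn\v{c}l asked whether any number of balanced measures can be cut by a hyperplane into two balanced parts of positive measure~\cite[Problem~9]{KK}. They included a counterexample by P\'alv\"olgyi for $d\ge4$ and left the case $d=3$ open. It is then natural to ask how many convex pieces are needed, and whether a bounded number suffices at all.

A \emph{convex partition} is a cover of $\R^d$ by finitely many closed convex sets with disjoint nonempty interiors. It is \emph{nontrivial} if at least two pieces have positive $\mu$-measure. Let $M$ be a matroid of rank $d$ on $[r]$ with rank function $\rho$. The measures are \emph{$M$-balanced} in $C$ if
\[
\sum_{i\in S}\mu_i(C)\le\frac{\rho(S)}{d}\,\mu(C)\qquad\text{for every }S\subseteq[r].
\]
By Edmonds' description of the base polytope~\cite{Sch}, this means that $\vmu(C)$ is a nonnegative combination of incidence vectors of bases. The uniform matroid gives the original notion of balance.

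\begin{theorem}[The hamburger theorem for any number of measures]\label{thm_main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Let $M$ be a matroid of rank $d$ on $[r]$, let $\mu_1,\dots,\mu_r$ be $M$-balanced in $\R^d$, and let $p\ge d/2+1$ be a prime. Then there is a nontrivial convex partition into at most $p$ pieces such that the measures are $M$-balanced in each piece.
\item[(b)] There are $d+2$ measures balanced in $\R^d$ such that every nontrivial convex partition into balanced pieces has more than $d/2$ pieces.
\end{enumerate}
\end{theorem}

Let $N(d)$ be the least number of pieces that suffices for all balanced families of measures on $\R^d$. By Theorem~\ref{thm_main} and~\cite{BHP}, we have $N(d)=d/2+O(d^{0.525})$. Moreover, $N(d)=d/2+1$ whenever $d/2+1$ is a prime; for example, $N(4)=3$ and $N(8)=5$. A separate argument shows that $N(3)=2$.

\begin{theorem}\label{thm_three}
Any number of measures balanced in $\R^3$ can be cut by a plane so that both halfspaces have positive total measure and the measures are balanced in both.
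\end{theorem}

Thus the question of Kano and Kyn\v{c}l has a positive answer exactly when $d\le3$.

The ham sandwich theorem produces equal pieces. Sober\'on~\cite{Sob} and Karasev, Hubard and Aronov~\cite{KHA} showed that $d$ measures can be divided equally among any number of convex pieces. For more measures, the following is the best one can do with a prime number of shares.

\begin{theorem}\label{thm_equal}
Let $M$ be a matroid of rank $d\ge2$ on $[r]$, let $\mu_1,\dots,\mu_r$ be $M$-balanced in $\R^d$, and let $p>d$ be a prime. Then there is a convex partition into at least $p-d+1$ pieces such that the measures are $M$-balanced in each piece and the total measure of each piece is a positive integer multiple of $\mu(\R^d)/p$. The bound $p-d+1$ is tight, already for $d+1$ balanced measures.
\end{theorem}

Finally, matroids are exactly the right generality.

\begin{theorem}\label{thm_only}
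Let $\mathcal B$ be a nonempty family of $d$-subsets of $[r]$ that is not the family of bases of a matroid, and let $K$ be the convex cone generated by their incidence vectors. Then there are measures with $\vmu(\R^d)\in K$ such that every nontrivial convex partition has a piece $C$ with $\vmu(C)\notin K$.
\end{theorem}

Blagojevi\'c, Pali\'c, Sober\'on and Ziegler~\cite{BPSZ} also studied convex partitions of many measures. They require each piece to contain a positive amount, or a given fraction, of several measures, but not to be balanced. Other extensions of the ham sandwich theorem to more than $d$ measures appear in~\cite{FW,Sob26}. Matroids have replaced color classes before, for example in Tverberg's theorem~\cite{BKM}. We follow~\cite{Sob} in combining power diagrams with Dold's theorem, and~\cite{BRSZ} in rounding a fractional partition by an integrality theorem.

\section{Two lemmas}

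For $y\in\R^E$ and $S\subseteq E$ we write $y(S)=\sum_{i\in S}y_i$, and $\|y\|$ denotes the $\ell_1$-norm. We put $x^+=\max\{x,0\}$.

Let $M$ be a loopless matroid of rank $d$ on $E$, and let $k\ge d$ be an integer. The case $k>d$ is needed only for Theorem~\ref{thm_points}. Put $g(\emptyset)=0$ and $g(S)=\rho(S)+k-d$ for $S\ne\emptyset$, and let
\[
K(M,k)=\{y\in\R_{\ge0}^E;\ y(S)\le g(S)\,y(E)/k\text{ for all }S\subseteq E\}.
\]
It is enough to check these inequalities on the set $\mathcal F$ of flats other than $\emptyset$ and $E$. A flat is \emph{overloaded} by $y$ if its inequality fails. Measures are $M$-balanced in $C$ if and only if $\vmu(C)\in K(M,d)$.

The first lemma detects a failure of balance by only $d-1$ numbers at a time, whatever the size of $E$. It is a continuous form of the classical principal partition of a submodular function~\cite{Fuj}.

\begin{lemma}\label{lem_flats}
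There is a continuous, piecewise linear, positively homogeneous map $\lambda:\R^E_{\ge0}\to\R_{\ge0}^{\mathcal F}$ such that for every $y$,
\begin{enumerate}
\item[(a)] at most $d-1$ coordinates of $\lambda(y)$ are nonzero,
\item[(b)] if $\lambda_F(y)>0$, then $F$ is overloaded by $y$,
\item[(c)] if $y\notin K(M,k)$, then $\lambda(y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For flats $F\subsetneq G$ let $\sigma(F,G)=(y(G)-y(F))/(g(G)-g(F))$. For $F\in\mathcal F$ put
\[
\alpha_F=\min_{G\subsetneq F}\sigma(G,F),\qquad \beta_F=\max_{G\supsetneq F}\sigma(F,G),\qquad \lambda_F=(\alpha_F-\beta_F)^+,
\]
where $G$ ranges over all flats.

(a) Let $F,G$ be incomparable flats, and let $H$ be the closure of their union. We have $y(F)-y(F\cap G)\le y(H)-y(G)$. By submodularity, $g(F)-g(F\cap G)\ge g(H)-g(G)$. Hence $\alpha_F\le\sigma(F\cap G,F)\le\sigma(G,H)\le\beta_G$, and symmetrically $\alpha_G\le\beta_F$. So $\lambda_F$ and $\lambda_G$ are not both positive. Thus the support of $\lambda(y)$ is a chain in $\mathcal F$.

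(b) If $\lambda_F>0$, then $\sigma(\emptyset,F)>\sigma(F,E)$. The number $y(E)/k$ lies strictly between these two.

(c) Let $\theta>y(E)/k$ be the maximum of $y(F)/g(F)$ over nonempty flats, and let $F$ be an inclusion-maximal flat attaining it. Then $F\ne E$ and $\alpha_F\ge\theta>\beta_F$.
\end{proof}

Dold's theorem~\cite[Theorem~6.2.6]{Mat} states that there is no equivariant map from an $(m-1)$-connected $\Z_p$-space to a free simplicial $\Z_p$-complex of dimension at most $m-1$. We use it in the following form.

\begin{lemma}\label{lem_dold}
Let $p$ be a prime, and let $\Z_p$ act on an $m$-sphere $S$ and freely on a finite set $V$. Let $\Psi:S\to\R_{\ge0}^V$ be a continuous equivariant map such that the support of no value contains a whole orbit. Suppose that the set of points $\Psi(x)/\|\Psi(x)\|$ with $\Psi(x)\ne0$ has $m$-dimensional Hausdorff measure zero. Then $\Psi$ has a zero.
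\end{lemma}

The condition on the Hausdorff measure holds, in particular, if every value has at most $m$ nonzero coordinates.

\begin{proof}
Otherwise $\Psi/\|\Psi\|$ maps $S$ to the complex of subsets of $V$ that contain no whole orbit. The action on this complex is free. Each simplex of dimension at least $m$ has an interior point outside the compact image. Choose such points equivariantly in the top-dimensional simplices and project radially from them. The projection is Lipschitz on the image, so the new image still has measure zero. Repeating this, we obtain an equivariant map to the $(m-1)$-skeleton, contradicting Dold's theorem.
\end{proof}

\section{Proof of the upper bound}

In this section we prove Theorem~\ref{thm_main}(a). Let $w=\vmu(\R^d)$. We may assume that $\|w\|=1$ and, after deleting zero measures, that all $w_i$ are positive. Faces of base polytopes are base polytopes~\cite{GGMS}. Passing to the smallest face containing $dw$, we may therefore assume that $w$ lies in the relative interior of $K=K(M,d)$. Fix $\theta_0\in(0,1/2)$ such that
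\begin{equation}\label{eq_interior}
y\in K\text{ and }\|y\|\le\theta_0\quad\Longrightarrow\quad w-y\in K.
\end{equation}
Suppose for contradiction that the required partition does not exist.

We will apply Lemma~\ref{lem_dold} to a sphere of dimension $m=(d+1)(p-1)-1$ that parametrizes partitions into $p$ cells. Lemma~\ref{lem_flats} tests the cells by $(d-1)p$ numbers, and $(d-1)p\le m$ is exactly the assumption $p\ge d/2+1$. The difficulty is that trivial partitions pass this test. We exclude them by adding further coordinates. To keep the dimension of the image small, we let large cells ignore much smaller ones.

\paragraph{Power diagrams.}
Let $J$ be a finite set and let $a=(a_j)_{j\in J}$ be a family of vectors in $\R^d$. A \emph{block} of $a$ is a maximal set $B\subseteq J$ on which $a_j$ has a constant value $a_B$. For every probability vector $t$ on $J$ there are constants $b_B\in[-\infty,\infty)$ such that the convex \emph{cells}
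\[
C_B(a,t)=\{x;\ \langle a_B,x\rangle+b_B\ge\langle a_{B'},x\rangle+b_{B'}\text{ for all blocks }B'\}
\]
satisfy $\mu(C_B(a,t))=t(B)$~\cite{AHA,KHA}. Here $b_B=-\infty$ when $t(B)=0$. Translating all the $a_j$, or scaling them by a positive number, gives the same diagram.

\begin{lemma}\label{lem_power}
Let $t$ have positive entries, and let $B$ be a block of $a$.
\begin{enumerate}
\item[(a)] For every probability vector $t'$ we have $\mu(C_B(a,t)\triangle C_B(a,t'))\le\|t-t'\|$. In particular, the cells are unique up to $\mu$-null sets.
\item[(b)] If $(a',t')\to(a,t)$, then the union of the cells $C_{B'}(a',t')$ with $B'\subseteq B$ converges to $C_B(a,t)$ in $\mu$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order the blocks by decreasing difference $b'_B-b_B$ of the two constants. For each initial segment, the union of its cells for $t$ is contained in the union of its cells for $t'$. The measures of the two unions differ by at most $\|t-t'\|/2$. Up to null sets, each cell is the difference of two such unions.

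(b) Eventually the blocks of $a'$ refine those of $a$. Normalize the constants to have maximum $0$, and pass to a subsequence along which they converge in $[-\infty,0]$. The unions converge almost everywhere to the cells of a diagram with vectors $a$ and measures $t(B)$. Now use the uniqueness in (a).
\end{proof}

\paragraph{A uniform failure of balance.}
We claim that there is a continuous nondecreasing function $\eta:(0,1]\to(0,\theta_0)$ with the following property. Every diagram with at most $p$ cells, at least two of which have positive measure, has a cell $C$ with
\begin{equation}\label{eq_eta}
0<\mu(C)\le1-\theta_0\qquad\text{and}\qquad \operatorname{dist}(\vmu(C),K)>\eta(\mu(C)).
\end{equation}
For $0<\theta\le\theta_0$, consider the diagrams whose cells all have measure at most $1-\theta$. In each of them take the largest value of $\operatorname{dist}(\vmu(C),K)$ over the cells with $\mu(C)\le1-\theta_0$. Let $\eta_0(\theta)$ be the infimum of these values. Clearly $\eta_0$ is nondecreasing.

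Suppose that $\eta_0(\theta)=0$. Each cell is an intersection of at most $p-1$ halfspaces. The set of halfspaces, including $\emptyset$ and $\R^d$, is compact. So a subsequence of a minimizing sequence converges to a nontrivial convex partition into at most $p$ pieces, in which all pieces of measure less than $1-\theta_0$ are $M$-balanced. At most one piece remains, and it is $M$-balanced by~\eqref{eq_interior}. This contradicts our assumption, so $\eta_0>0$.

Choose $\eta$ locally Lipschitz, with $\eta(x)<\eta_0(\min\{x,\theta_0\})$. Given a diagram whose largest cell has measure $1-\theta'$, put $\theta=\min\{\theta',\theta_0\}$. Some cell $C$ with $\mu(C)\le1-\theta_0$ is at distance at least $\eta_0(\theta)$ from $K$. If $\theta'<\theta_0$, then $C$ is not the largest cell, so $\mu(C)\le\theta'$. In all cases $\min\{\mu(C),\theta_0\}\le\theta$, and \eqref{eq_eta} follows.

\paragraph{Gaps between the sizes of the cells.}
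Let $\psi(x)=\min\{x,\eta(x)/5\}$. For a positive probability vector $t$ on $[p]$ and a nonempty set $J\subseteq[p]$, put
\[
\chi_J(t)=\min\left\{1,\ \left(2-\frac{2\,t([p]\setminus J)}{\psi(\min_{j\in J}t_j)}\right)^{+}\right\}.
\]
Call $J$ \emph{active} if $\chi_J(t)>0$, that is, if $t([p]\setminus J)<\psi(\min_{j\in J}t_j)$. The entries of $t$ in an active set are larger than those outside it, so the active sets form a chain. Also $\chi_{[p]}=1$.

If $\chi_J(t)<1$ for all $J\ne[p]$, then the entries $t_{(1)}\ge\dots\ge t_{(p)}$ satisfy $t_{(1)}\ge1/p$ and $t_{(i+1)}\ge\psi(t_{(i)})/(2p)$. They are therefore bounded away from zero. So we can choose $\varepsilon\in(0,1/p)$ such that the simplex $D=\{t;\ \sum_jt_j=1,\ t_j\ge\varepsilon\text{ for all }j\}$ has the following property:
\begin{equation}\label{eq_gap}
\text{for every }t\in\partial D\text{ there is }J\ne[p]\text{ with }\chi_J(t)=1.
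\end{equation}

\paragraph{Ignoring small cells.}
Let $A_J$ be the space of families $(a_j)_{j\in J}$ with sum zero, equipped with the Euclidean norm $|\cdot|$. Its dimension is $d(|J|-1)$. For $a\in A_{[p]}$ let $a^J\in A_J$ be the restriction of $a$ to $J$, translated to have sum zero. The group $\Z_p$ acts on all these objects by cyclic shifts of $[p]$.

Let $|J|\ge2$, $a\in A_J$, $|a|=1$ and $t\in D$. Take the diagram with vectors $a$ and sizes $t_j/t(J)$, $j\in J$. For $j$ in a block $B$ with cell $C_B$, put $Y_j^J(a,t)=(t_j/t(B))\,\vmu(C_B)$.

These functions may be discontinuous where two vectors meet, so we smooth them. Fix $\delta>0$ and average their values using a sufficiently fine Lipschitz partition of unity. Then average over $\Z_p$. We get an equivariant family of Lipschitz functions $y^J_j$ such that $(y_j^J(a,t))_{j\in J}$ is a convex combination of tuples $(Y_j^J(a',t'))_{j\in J}$ with $(a',t')$ within distance $\delta$ of $(a,t)$. Extend $y_j^J$ to $A_J\times D$ so that it is positively homogeneous in $a$, and put $y^J_j=0$ if $|J|=1$. Then $\sum_{j\in J}y^J_j(a,t)=|a|\,w$.

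For $a\in A_{[p]}$ and $t\in D$ define
\begin{equation}\label{eq_y}
\tilde y_j(a,t)=\sum_{J\ni j}\Bigl(\chi_J(t)\prod_{I:\ j\in I\subsetneq J}(1-\chi_I(t))\Bigr)\,y^J_j(a^J,t).
\end{equation}
Only active sets contribute, and the coefficients sum to $1$. These functions are equivariant, Lipschitz on bounded sets and positively homogeneous in $a$. They have three further properties.

\begin{enumerate}
\item[I)] If $\chi_J(t)=1$ and $j\in J$, then $\tilde y_j(a,t)$ depends only on $a^J$ and $t$.
\item[II)] No flat is overloaded by all of $\tilde y_1(a,t),\dots,\tilde y_p(a,t)$.
\item[III)] If $\delta$ is small enough, then for every $(a,t)$ with $|a|=1$ some $\tilde y_j(a,t)$ lies outside $K$.
\end{enumerate}

Property I) holds because the active sets strictly containing $J$ have coefficient zero.

For II), let $J^*$ be the smallest set with $\chi_{J^*}(t)=1$. For $j\in J^*$ put $\pi_j=\prod_{I\not\ni j}(1-\chi_I(t))>0$. Since the active sets form a chain,
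\[
\sum_{j\in J^*}\pi_j\tilde y_j(a,t)=\sum_{J\subseteq J^*}\Bigl(\chi_J(t)\prod_{I\subsetneq J}(1-\chi_I(t))\Bigr)|a^J|\,w.
\]
The right side lies in $K$, so it overloads no flat.

Suppose that III) fails. Then there are $\delta_\nu\to0$ and $(a^\nu,t^\nu)\to(a,t)$ with $|a^\nu|=1$ such that all $\tilde y_j(a^\nu,t^\nu)$ lie in $K$. We may assume that all $t^\nu$ have the same active sets, and these are the ones we call active below. Since $a\ne0$, there is a block $B$ of $a$ whose cell $C=C_B(a,t)$ satisfies~\eqref{eq_eta}. Put $\alpha=\psi(t(B))$.

Let $J_0$ be the smallest active set meeting $B$, and let $B_0=B\cap J_0$. Every $j\in B_0$ lies in exactly those active sets $J$ that contain $J_0$. So all $j\in B_0$ have the same coefficients in~\eqref{eq_y}.

Fix an active $J\supseteq J_0$. As $J$ meets $B$, we have $t([p]\setminus J)\le\alpha<\theta_0$. Since $t(B)\le1-\theta_0$, the set $J$ is not contained in $B$, and so $a^J\ne0$. Let $t'$ be equal to $t/t(J)$ on $J$ and zero elsewhere. Then $\|t-t'\|\le2\alpha$. By Lemma~\ref{lem_power},
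\[
\frac{1}{|(a^\nu)^J|}\sum_{j\in B\cap J}y_j^J\bigl((a^\nu)^J,t^\nu\bigr)
\]
converges to a vector within distance $2\alpha$ of $\vmu(C)$. The terms with $j\notin B_0$ have total norm at most $t([p]\setminus J_0)/t(J)+o(1)\le2\alpha+o(1)$. Since $4\alpha<\eta(\mu(C))$, the corresponding sum over $B_0$ eventually lies in the ball of radius $\eta(\mu(C))$ around $\vmu(C)$.

This ball is convex and disjoint from $K$. The vector $\sum_{j\in B_0}\tilde y_j(a^\nu,t^\nu)$ is a positive multiple of a convex combination of points of the ball, so it lies outside $K$. This is impossible, because $K$ is a convex cone. Thus III) holds, and we fix $\delta$ accordingly.

\paragraph{The test map.}
Let $U$ be the unit ball of $A_{[p]}$. The set $S=\partial(U\times D)$ is a sphere of dimension $d(p-1)+p-2=m$. Define on $S$ the equivariant map
\[
\Psi(a,t)=\Bigl(\lambda(\tilde y_1(a,t)),\dots,\lambda(\tilde y_p(a,t)),\ (1-|a|)(t-\varepsilon\one)\Bigr).
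\]
Its coordinates are nonnegative and indexed by $(\mathcal F\times[p])\cup[p]$. If $|a|=1$, then $\Psi(a,t)\neq0$ by III). If $|a|<1$, then $t\in\partial D$, so the last part is nonzero and has a zero entry. By II) and Lemma~\ref{lem_flats}(b), no support contains a whole orbit.

It remains to bound the dimension of the normalized image. On $\partial U\times D$ at most $(d-1)p\le m$ coordinates are nonzero. By~\eqref{eq_gap}, the rest of $S$ is covered by the subsets of $U\times\partial D$ on which $\chi_J(t)=1$, for $J\ne[p]$. On such a subset, I) shows that $\Psi$ is a function of $t\in\partial D$ and of the triple
\[
a^J,\qquad \bigl(\lambda(\tilde y_j)\bigr)_{j\notin J},\qquad 1-|a|.
\]
This function is locally Lipschitz, and it is positively homogeneous in the triple. The triple ranges over a finite union of convex cones of dimension at most $d(|J|-1)+(d-1)(p-|J|)+1$. Normalization removes one dimension. So the normalized values lie in a locally Lipschitz image of a set of dimension at most
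\[
(p-2)+d(|J|-1)+(d-1)(p-|J|)=m-(p-|J|)\le m-1.
\]
Thus $\Psi$ satisfies the assumptions of Lemma~\ref{lem_dold} and has no zero. This contradiction proves Theorem~\ref{thm_main}(a).\qed

\section{Cutting by one plane in three dimensions}

In this section we prove Theorem~\ref{thm_three}. Assuming that there is no balanced cut, we construct an odd map from $S^3$ to itself. We then use the monotonicity of measures on nested halfspaces to show that its degree is even.

\paragraph{Reduction to five measures.}
Normalize so that $\mu(\R^3)=3$, and put $h_i=1-\mu_i(\R^3)\ge0$. Two measures of total mass at most $1$ can be replaced by their sum, since a cut balanced after merging was balanced before. So we may assume that $h_i+h_j<1$ for all $i\ne j$, which forces $r\le5$. Theorem~\ref{thm_KK} covers $r\le4$. Let $r=5$ and $h_1\le\dots\le h_5$. Since $\sum_ih_i=2$, we have $h_1>0$ and
\begin{equation}\label{eq_three}
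h_i+h_j+h_l>1\qquad\text{for distinct }i,j,l.
\end{equation}

\paragraph{An odd map.}
Let $I=[0,1]$. For $(\xi,t)\in S^2\times I$ take a halfspace with inner normal $\xi$ and total measure $3t$, and let $y_i(\xi,t)$ be its $\mu_i$-measure. The function $y_i$ is well defined, continuous and nondecreasing in $t$. Put $z_i=t-y_i$. Then $z_i\le t$ and $z_i(-\xi,1-t)=h_i-z_i(\xi,t)$. The cut is balanced on both sides if and only if $0\le z_i\le h_i$ for all $i$.

Suppose that this never happens for $0<t<1$. Then the vector $v(\xi,t)\in\R^5$ with entries
\[
v_i=(-z_i)^+-(z_i-h_i)^+
\]
is nonzero for $0<t<1$, and $v(-\xi,1-t)=-v(\xi,t)$. A positive entry marks a measure exceeding a third of the total in the halfspace. A negative entry marks one doing so in the complement. Hence $v$ has at most two positive and at most two negative entries.

Every class in $\R^5/\R\one$ has exactly one representative with this last property, namely the one with median zero. We identify $S^3$ with the set of rays in $\R^5/\R\one$, and signs of entries will refer to this representative. The rays without negative entries form a copy $\Gamma$ of the complete graph $K_5$. Let
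\[
\ell(v)=\tfrac13(v_3+v_4+v_5)-\tfrac12(v_1+v_2).
\]
This is a linear function on $\R^5/\R\one$. Let $L\subset S^3$ be the hemisphere $\ell\le0$, and let $q\in\Gamma$ be the ray of $2e_1+3e_3$, so that $\pm q\in L$.

For $h_1\le t\le1-h_1$ let $\Phi(\xi,t)$ be the ray of $v(\xi,t)$. At $t=h_1$ its values lie in $\Gamma$. Every map from $S^2$ to a graph is null-homotopic. So we can extend $\Phi$ to $0\le t\le h_1$ with values in $\Gamma$ and with $\Phi(\xi,0)=q$. Extend it to $t\ge1-h_1$ by the rule $\Phi(-\xi,1-t)=-\Phi(\xi,t)$.

Collapsing each end of $S^2\times I$ to a point turns $\Phi$ into an odd map $S^3\to S^3$, which has odd degree~\cite[Proposition~2B.6]{Hat}. Hence, in \v{C}ech cohomology with coefficients in $\Z_2$, the map $\Phi^*:H^3(S^3,L)\to H^3(S^2\times I,S^2\times\partial I)$ is nonzero.

\paragraph{A separating set.}
Let $\gamma(\xi,s)=\max\{s-h_2,\ z_1(\xi,s)-h_1\}$ and $\Sigma=\gamma^{-1}(0)\subset S^2\times I$. Every $\sigma=(\xi,s)\in\Sigma$ satisfies $h_1\le s\le h_2$ and $z_i(\sigma)\le h_i$ for all $i$. So $x(\sigma)=\Phi(\sigma)$ lies in $\Gamma$. If its first entry is positive, then $z_1(\sigma)<0$ and hence $s=h_2$.

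The function $\gamma$ is negative at one end of $S^2\times I$ and positive at the other. It follows that the generator of $H^2(S^2)$ pulls back to a nonzero class on $\Sigma$. Otherwise, the Mayer--Vietoris sequence for $\{\gamma\le0\}$ and $\{\gamma\ge0\}$ would give a class on $S^2\times I$ that vanishes on exactly one end. Consequently the map
\[
F:(\Sigma\times I,\Sigma\times\partial I)\to(S^3,L),\qquad F((\xi,s),t)=\Phi(\xi,t),
\]
is nonzero on $H^3$.

We will construct a continuous $G:\Sigma\times I\to\R^5/\R\one$ such that $\ell(G)>0$ and the ray of $G$ differs from $F$ everywhere. Represent $F$ by unit vectors. The rays of $(1-\tau)F-\tau G$, for $0\le\tau\le1$, then form a homotopy of maps of pairs from $F$ to a map into $L$. This will be the desired contradiction.

\paragraph{Forbidden values.}
Represent points of $\Gamma$ by nonnegative vectors with sum $1$. We first define a map $\zeta:\Gamma\to\R^5$. For each $i$ choose $c(i)\in\{3,4,5\}\setminus\{i\}$ and put $\zeta(e_i)=2e_{c(i)}-e_i$. For each edge $ij$ choose $c\in\{3,4,5\}\setminus\{i,j\}$, and map the edge to the polygonal path through
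\[
2e_{c(i)}-e_i,\qquad 2e_c-e_i,\qquad 2e_c-e_j,\qquad 2e_{c(j)}-e_j.
\]
Every $\zeta(x)$ has one or two positive entries, all in $\{3,4,5\}$. It has one or two negative entries, all in the support of $x$. Moreover, $\ell(\zeta(x))>0$. We also put $\bar x=(0,x_1+x_2,x_3,x_4,x_5)\in\Gamma$.

Reparametrize $I$ so that $t$ pauses at the value $h_2$; this does not change the homotopy class of $F$. For $\sigma=(\xi,s)\in\Sigma$ and $x=x(\sigma)$, let $G(\sigma,t)$ be $\zeta(\bar x)$ before the pause and $\zeta(x)$ after it. During the pause, interpolate linearly between the two. Clearly $\ell(G)>0$. We check that $G$ avoids $F$.

1) Let $t\le h_2$. Then $F$ has no negative entry in $\{2,3,4,5\}$, while $\zeta(\bar x)$ has one.

2) Consider the pause. If $x_1=0$, then $\bar x=x$ and case 1) applies. Otherwise $s=h_2$, so $F=x$, and the first entry of $F$ exceeds at least three other entries. Choose $i$ such that the support of $x$ lies in $\{1,i\}$. The vector $G$, as constructed in $\R^5$, has $G_1\le0$ and no negative entries outside $\{1,2,i\}$. So its first entry exceeds at most two others.

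3) Let $t\ge h_2$, and suppose that $F(\sigma,t)$ is the ray of $\zeta(x)$. This ray has a positive entry, so $t\le1-h_1$ and $F$ is given by $v$. Thus there are $c\in\{3,4,5\}$ and $i\ne c$ in the support of $x$ with $z_c(\xi,t)<0$ and $z_i(\xi,t)>h_i$. The first inequality gives $t<y_c(\xi,t)\le1-h_c$. Since $x_i>0$ and $s\le h_2\le t$,
\[
s<y_i(\xi,s)\le y_i(\xi,t)<t-h_i<1-h_c-h_i.
\]
If $i\ne1$, then $s\ge h_1$ gives $h_1+h_c+h_i<1$. If $i=1$, then $s=h_2$ gives $h_2+h_c+h_1<1$. Both contradict~\eqref{eq_three}.

This completes the proof of Theorem~\ref{thm_three}.\qed

\section{Almost equal pieces and a discrete version}

Theorem~\ref{thm_points} and the existence part of Theorem~\ref{thm_equal} follow from one statement, in which the measures may have atoms. For a tuple $f=(f_1,\dots,f_p)$ of affine functions on $\R^d$, let $C_j(f)=\{x;\ f_j(x)=\max_lf_l(x)\}$.

\begin{proposition}\label{prop}
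Let $M$ be a loopless matroid of rank $d\ge2$ on $E$, let $k\ge d$, and let $p>d$ be a prime. Let $\mu_i$, $i\in E$, be arbitrary finite Borel measures with $\vmu(\R^d)\in K(M,k)$ and $\mu(\R^d)=kp$. Then there are affine functions $f_1,\dots,f_p$, at least $p-d+1$ of them distinct, and measurable functions $\phi_1,\dots,\phi_p\ge0$ with sum $1$, such that for every $j$,
\begin{enumerate}
\item[(a)] $\phi_j$ vanishes $\mu$-almost everywhere outside $C_j(f)$,
\item[(b)] $y_j=\int\phi_j\,d\vmu$ lies in $K(M,k)$ and $y_j(E)=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a Euclidean norm on affine functions. The tuples $f$ with $\sum_jf_j=0$ and $\sum_j|f_j|^2=1$ form a sphere $S$ of dimension $m=(d+1)(p-1)-1$. For $\beta>0$ let
\[
\phi_j^\beta(f,x)=\frac{e^{\beta f_j(x)}}{\sum_le^{\beta f_l(x)}},\qquad y^\beta_j(f)=\int\phi_j^\beta(f,x)\,d\vmu(x).
\]
Let $\Pi$ be the set of partitions of $[p]$ with at least $2$ and at most $p-d$ classes. Since $p$ is a prime, $\Z_p$ acts freely on $\Pi$. For $\pi\in\Pi$ put
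\[
\gamma_\pi(f)=\Bigl(\min_{j\not\sim_\pi l}|f_j-f_l|-\max_{j\sim_\pi l}|f_j-f_l|\Bigr)^+.
\]
If $\gamma_\pi(f)>0$, then $\pi$ is the relation ``$|f_j-f_l|\le\theta$'' for some $\theta$. So these partitions form a chain, and there are at most $p-d-1$ of them. If all $\gamma_\pi(f)$ vanish, then $f$ has at least $p-d+1$ distinct entries. Otherwise the partition into classes of equal entries would lie in $\Pi$ and have $\gamma_\pi(f)>0$.

Let $\Psi(f)$ consist of the numbers $\lambda_F(y_j^\beta(f))$, $(y_j^\beta(f)(E)-k)^+$ and $\gamma_\pi(f)$, for all $F$, $j$ and $\pi$. Since $\sum_jy_j^\beta(f)=\vmu(\R^d)$, no flat is overloaded for all $j$, and the total exceeds $k$ for at most $p-1$ indices $j$. A chain of partitions contains no whole orbit. The number of nonzero coordinates is at most
\[
(d-1)p+(p-1)+(p-d-1)=m.
\]
By Lemma~\ref{lem_dold}, $\Psi$ has a zero $f^\beta$. All vectors $y_j^\beta(f^\beta)$ lie in $K(M,k)$. Their totals are at most $k$ and sum to $kp$, so they equal $k$.

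Let $\beta\to\infty$ along a sequence such that $f^\beta\to f$ and $\phi_j^\beta(f^\beta,\cdot)\to\phi_j$ weakly in $L^2(\mu)$. All $\gamma_\pi(f)$ vanish, and (b) passes to the limit. Outside $C_j(f)$ the functions $\phi_j^\beta(f^\beta,\cdot)$ tend to zero pointwise, which gives (a).
\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm_equal}]
Loops of $M$ carry zero measures, so we delete them. Scale the total measure to $dp$ and apply Proposition~\ref{prop} with $k=d$. Let $J$ be a class of indices with equal functions, and let $C$ be their common cell. Cells of distinct functions meet in null sets, so $\vmu(C)=\sum_{j\in J}y_j$. Thus the measures are $M$-balanced in $C$ and $\mu(C)=d|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_points}]
We may assume that $p>d$. After discarding $n-p$ of the given sets, we may also assume that $n=p$. A spanning set $Y$ of size $k$ satisfies $d\le\rho(S)+|Y\setminus S|$, that is, $|Y\cap S|\le\rho(S)+k-d$, for every $S$. So its incidence vector lies in $K(M,k)$, and hence so does $\one$. Apply Proposition~\ref{prop} with $E=X$ and with $\mu_x$ the unit mass at $x$.

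The function $\rho'(S)=\min\{|S|,\rho(S)+k-d\}$ is the rank function of a matroid, the elongation of $M$, whose bases are the spanning sets of size $k$. Let $A_j=X\cap C_j(f)$. For every $S\subseteq X$,
\[
|S|=\sum_j y_j(S\cap A_j)\le\sum_j\rho'(S\cap A_j).
\]
The matroid partition theorem~\cite{Sch} states that, given matroids with rank functions $\rho_j$ on $X$, the set $X$ can be partitioned into sets $Y_j$ independent in the $j$th matroid if and only if $|S|\le\sum_j\rho_j(S)$ for all $S$. Apply it with $\rho_j(S)=\rho'(S\cap A_j)$. We get a partition into sets $Y_j\subseteq A_j$ independent in the elongation. Since $|X|=kp$, each $Y_j$ is a spanning set of size $k$.

Suppose that $f_j\ne f_l$ and that the convex hulls of $Y_j$ and $Y_l$ have a common point. It lies on the hyperplane $h=\{f_j=f_l\}$, which weakly separates the two sets. Hence it lies in the convex hulls of both $Y_j\cap h$ and $Y_l\cap h$. These are disjoint subsets of the affinely independent set $X\cap h$, a contradiction. So we may take one set $Y_j$ for each of the distinct functions.
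\end{proof}

\section{Constructions}

All measures below are uniform on balls of a sufficiently small radius $\varepsilon$. Any two pieces of a convex partition are weakly separated by a hyperplane. Therefore at most one piece meets all of the $d+1$ balls centered at the vertices of a $d$-simplex.

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
We use P\'alv\"olgyi's construction from~\cite{KK}. Take a simplex with vertices $v_1,\dots,v_{d+1}$ and barycenter $0$. For $i\in[d+1]$, let $\mu_i$ have mass $1$ on the \emph{inner} ball at $v_i$. Let $\mu_{d+2}$ have mass $1/(d+1)$ on each of the \emph{outer} balls at the points $2v_i$.

Let $C_1,\dots,C_q$, with $q\ge2$, be the pieces of positive measure in a balanced partition, and put $t_j=\mu(C_j)/d$. For each $i$, the numbers $t_j-\mu_i(C_j)$ are nonnegative and sum to $(d+2)/d-1=2/d$. So a piece missing an inner ball has $t_j\le2/d$. If all pieces miss one, then $q\ge(d+2)/2$.

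Otherwise, let $C_1$ be the unique piece meeting all inner balls. The piece $C_2$ is balanced, so it meets at least $d-1$ inner balls. Take an affine function $\ell$ with $\ell\ge0$ on $C_1$, $\ell\le0$ on $C_2$ and $\max_i|\ell(v_i)|=1$. Then $\ell(v_i)\ge-O(\varepsilon)$ for all $i$, and so $\ell(0)\ge1/(d+1)-O(\varepsilon)$. For at least $d-1$ indices we have $|\ell(v_i)|=O(\varepsilon)$, and thus
\[
\ell(2v_i)=2\ell(v_i)-\ell(0)\le-1/(d+1)+O(\varepsilon).
\]
Hence $C_1$ misses at least $d-1$ outer balls. Each other piece has $\mu_{d+2}$-measure at most $2/d$. This gives
\[
q-1\ge\frac{d(d-1)}{2(d+1)}>\frac d2-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of tightness in Theorem~\ref{thm_equal}]
Put $h_1=p-d+d/(d+1)$ and $h_i=d/(d+1)$ for $2\le i\le d+1$. Let $\mu_i$ have mass $p-h_i$ on a ball at the $i$th vertex of a simplex. The total mass is $dp$, and the measures are balanced.

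Consider a partition as in the theorem. For a piece $C$ of total measure $dt$, with $t$ an integer, the numbers $z_i=t-\mu_i(C)$ are nonnegative and sum to $t$. If $C$ misses a ball, then one $z_i$ equals $t$ and the others are zero. The sum of $z_i$ over all pieces is $h_i$, which is not an integer. So exactly one piece meets all the balls, and it has $z_i\ge d/(d+1)$ for every $i$. For this piece $t\ge d$, so there are at most $p-d+1$ pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_only}]
Gelfand, Goresky, MacPherson and Serganova~\cite{GGMS} proved that $\mathcal B$ is the family of bases of a matroid if and only if every edge of the convex hull of its incidence vectors is parallel to some $e_i-e_j$. So there is an edge between $\one_B$ and $\one_{B'}$ with $|B\cup B'|\ge d+2$.

Choose points $v_i$, $i\in B\cup B'$, that affinely span $\R^d$ and satisfy $\sum_{i\in B}v_i=\sum_{i\in B'}v_i$. To do so, fix an element of $B\setminus B'$, choose all other points so that they span, and solve for the remaining one. An affine function that is nonnegative at the points of $B$ and nonpositive at the points of $B'$ vanishes at all of them, so it is zero. By compactness, if we place small balls at these points, then two distinct pieces of a convex partition cannot meet all the balls of $B$ and all the balls of $B'$, respectively.

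Let $\mu_i$ be supported on the ball at $v_i$, with $\vmu(\R^d)=\one_B+\one_{B'}$. Suppose that $\vmu(C)\in K$ for every piece $C$ of a convex partition. The total lies in the face of $K$ generated by $\one_B$ and $\one_{B'}$. So each $\vmu(C)$ has the form $\alpha\one_B+\beta\one_{B'}$ with $\alpha,\beta\ge0$. Some piece has $\alpha>0$, some piece has $\beta>0$, and any two such pieces coincide. Thus the partition is trivial.
\end{proof}

\section{Concluding remarks}

We have determined $N(d)$ exactly only for $d=3$ and when $d/2+1$ is a prime. In all these cases the lower bound is attained. The first remaining case is $3\le N(5)\le5$.

\begin{problem}
Is $N(d)=\lfloor d/2\rfloor+1$ for every $d\ge2$?
\end{problem}

Theorems~\ref{thm_main} and~\ref{thm_three} give no lower bound on the measure of the pieces. For a plane cut in $\R^3$ no such bound exists, by an example of Kano and Kyn\v{c}l~\cite[Section~4]{KK}. Theorem~\ref{thm_equal} gives one with at most $(1+o(1))d$ pieces. We do not know whether $(1/2+o(1))d$ pieces suffice when each must contain a fraction of the total measure that depends only on $d$.

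Our results do not settle Conjecture~\ref{conj} in its exact form. Theorem~\ref{thm_points} loses $d-1$ sets to coinciding functions, and $n-p$ more to the distance from a prime.

\begin{problem}
Is there a constant $c(d)$ such that, under the assumptions of Theorem~\ref{thm_points}, there are always $n-c(d)$ spanning sets of size $k$ with pairwise disjoint convex hulls?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACF} O. Aichholzer, S. Cabello, R. Fabila-Monroy, D. Flores-Pe\~naloza, T. Hackl, C. Huemer, F. Hurtado and D. R. Wood, Edge-removal and non-crossing configurations in geometric graphs, \emph{Discrete Math. Theor. Comput. Sci.} 12 (2010), 75--86.

\bibitem{AA} J. Akiyama and N. Alon, Disjoint simplices and geometric hypergraphs, \emph{Ann. New York Acad. Sci.} 555 (1989), 1--3.

\bibitem{AHA} F. Aurenhammer, F. Hoffmann and B. Aronov, Minkowski-type theorems and least-squares clustering, \emph{Algorithmica} 20 (1998), 61--76.

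\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem{BKM} I. B\'ar\'any, G. Kalai and R. Meshulam, A Tverberg type theorem for matroids, arXiv:1607.01599.

\bibitem{BPSZ} P. V. M. Blagojevi\'c, N. Pali\'c, P. Sober\'on and G. M. Ziegler, Cutting a part from many measures, arXiv:1710.05118.

\bibitem{BRSZ} P. V. M. Blagojevi\'c, G. Rote, J. K. Steinmeyer and G. M. Ziegler, Convex equipartitions of colored point sets, arXiv:1705.03953.

\bibitem{FW} F. Frick and Z. Wellner, Covering and labeling generalizations of the Borsuk--Ulam theorem, arXiv:2509.07247.

\bibitem{Fuj} S. Fujishige, Theory of principal partitions revisited, in \emph{Research Trends in Combinatorial Optimization}, Springer, 2009, 127--162.

\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson and V. V. Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, \emph{Adv. Math.} 63 (1987), 301--316.

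\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HKV} A. F. Holmsen, J. Kyn\v{c}l and C. Valculescu, Near equipartitions of colored point sets, \emph{Comput. Geom.} 65 (2017), 35--42.

\bibitem{KK} M. Kano and J. Kyn\v{c}l, The hamburger theorem, \emph{Comput. Geom.} 68 (2018), 167--173; arXiv:1503.06856.

\bibitem{KSU} M. Kano, K. Suzuki and M. Uno, Properly colored geometric matchings and 3-trees without crossings on multicolored points in the plane, \emph{Lecture Notes in Comput. Sci.} 8845, Springer, 2014, 96--111.

\bibitem{KHA} R. Karasev, A. Hubard and B. Aronov, Convex equipartitions: the spicy chicken theorem, \emph{Geom. Dedicata} 170 (2014), 263--279.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003, Chapters 40 and 42.

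\bibitem{Sob} P. Sober\'on, Balanced convex partitions of measures in $\R^d$, \emph{Mathematika} 58 (2012), 71--76.

\bibitem{Sob26} P. Sober\'on, Selection-structure generalizations of the Borsuk--Ulam theorem, arXiv:2607.21410.

\end{thebibliography}

\end{document}
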